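\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\zz}[1]{\zeta\langle #1\rangle}
\newcommand{\zop}[1]{\zeta^{\rm op}\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\bU}{\mathbf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\begin{center}
{\Large\bf The universal weight function for twisted, toroidal\\[2pt]
and general quantum loop algebras}
\end{center}
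\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the projections of products of Drinfeld currents for a quantum
loop algebra with arbitrary rational structure functions, regular and nonzero
at $0$ and $\infty$, and at an arbitrary slope. This covers all twisted and
untwisted quantum affine algebras, quantum toroidal algebras, and
affinizations of symmetrizable Kac--Moody algebras. At slope zero we write the
universal weight function as a finite sum of ordered products of currents in
one variable, with explicit rational coefficients.
\end{abstract}

\section{Introduction}

The method of projections \cite{ER,EKhP} produces off-shell Bethe vectors from
the current realization of a quantum affine algebra. One multiplies Drinfeld
currents and projects the product to the intersection of two Borel
subalgebras. The result is called the universal weight function. Khoroshkin
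and Pakuliak \cite{KP} computed it for $U_q(\widehat{\mathfrak{gl}}_N)$ as a
finite sum of ordered products of Gauss coordinates. Here we compute it for a
general quantum loop algebra.

Most later formulas concern type $A$: a second ordering was treated in
\cite{OPS}, sums over partitions in \cite{PRS}, recurrence relations in
\cite{LP}, and further orderings, for Yangian evaluation modules, in \cite{KT}.
For Yangians of the classical series, recurrence relations and the projection
method are developed in \cite{LPR1,LPR2,LPR3}. Among twisted algebras the
projection was computed for $A_2^{(2)}$ in \cite{KS}; the Bethe vectors of that
algebra go back to \cite{T}. For quiver varieties there is a geometric
construction of Bethe vectors \cite{AO}. We know of no computation of the
projection for the other twisted algebras or beyond affine type. The argument
of \cite{KP} rests on a finite list of composed currents and on the relations
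between them, and beyond affine type there is no such list.

We use only the structure functions of the quadratic relations, and give the
answer in three forms. Theorem~\ref{th1} expresses both projections, at any
slope, directly in the modes of the currents. Theorem~\ref{th2} rewrites the
weight function as a finite sum of ordered products of currents in one
variable. These two theorems hold for every algebra in our class.
Theorem~\ref{th3} identifies the factors with Gauss coordinates of
$L$-operators and gives their coefficients as products along paths in
fundamental modules. It applies to all twisted quantum affine algebras, to all
untwisted ones except $E_8^{(1)}$, and to quantum toroidal $\mathfrak{gl}_N$.
Corollary~\ref{classical} lists the coefficients for six infinite series.

Several ideas are borrowed. We work in the shuffle algebras of Feigin and
Odesskii, in the trigonometric form of \cite{E}. The slope subalgebras and the
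factorization in Proposition~\ref{fact} are due to Negu\c t \cite{N1,N2}, and
Proposition~\ref{row} is close to his description of simple modules \cite{N3}.
The view of the projections as a Riemann problem comes from \cite{ER,DKhP}. The
sign identity in Lemma~\ref{order} is a form of the Langlands lemma, familiar
from the Harder--Narasimhan recursion \cite{Z,LR}. Our kernels are modelled on
the weight functions of \cite{SV}.

We point out two limitations. We compute the projections, but do not discuss
their comultiplication or eigenvector properties. Also, in Theorems~\ref{th2}
and~\ref{th3} the factors are ordered by their arguments, and not by roots as
in \cite{KP}.

Section~2 introduces the algebras and Section~3 the projections. Section~4
contains the main computation. In Section~5 we pass to currents in one variable
and to $L$-operators. The Appendix shows that for every quantum affine algebra
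our subalgebras are the intersections with the standard Borel subalgebras.

\section{Quantum loop algebras}

\subsection{The algebra of currents}

Let $\KK\supset\CC$ be a field and $\Pi$ a finite set of \emph{types}. Fix
positive integers $d_i$ and functions $\zeta_{ij}(z,w)\in\KK(z/w)$,
$i,j\in\Pi$, such that
\begin{itemize}
\item[(Z1)] $\zeta_{ij}$ is finite and nonzero at $z/w=0$ and $z/w=\infty$;
\item[(Z2)] $\zeta_{ij}(z,w)$ depends only on $z^{d_i}$ and $w^{d_j}$.
\end{itemize}
Every variable $z$ has a type $\iota(z)$, and we omit indices which are
determined by the types of the variables. The \emph{content} of a set of
variables records how many variables it has of each type. For sets $A,B$ and a
sequence $x=(x_1,\dots,x_n)$ put
\[
\zeta(A,B)=\prod_{a\in A,\,b\in B}\zeta(a,b),\qquad
\zz{x}=\prod_{p<p'}\zeta(x_p,x_{p'}),\qquad
\zop{x}=\prod_{p<p'}\zeta(x_{p'},x_p).
\]

Rational functions which are symmetric in the variables of each type form an
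associative algebra under the product
\begin{equation}\label{shuffle}
(xy)(Z)=\sum_{Z=A\sqcup B}x(A)\,y(B)\,\zeta(B,A).
\end{equation}
Let $U_f$ be the subalgebra generated by the functions $F_i[m]=z^m$, where
$\iota(z)=i$ and $m\in d_i\ZZ$. We set $F_i[m]=0$ for $m\notin d_i\ZZ$, and
$F_i(t)=\sum_mF_i[m]t^{-m}$. The algebra is spanned by the \emph{words}
\begin{equation}\label{word}
F_{i_1}[m_1]\cdots F_{i_n}[m_n]=\Sym\bigl(z_1^{m_1}\cdots z_n^{m_n}\zop{z}\bigr).
\end{equation}
Here $\Sym$ sums over the permutations preserving types, and averages over the
substitutions $z_p\mapsto\omega_pz_p$ with $\omega_p^{d_{i_p}}=1$. The algebra
$U_f$ is graded by content and by degree. It is stable under multiplication by
symmetric Laurent polynomials in the $z^{d_{\iota(z)}}$.

Choose a symmetric homogeneous polynomial $D(z,w)$, not divisible by $z$, such
that all $D\zeta_{ij}$ are polynomials. Let $D(T)$ be the product of $D(t,t')$
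over the unordered pairs in $T$. \emph{Formal series in a set of variables $T$
which involve $\zeta$ are always understood after multiplication by $D(T)$.}
For example, \eqref{word} gives the usual relation
$\zeta(z,w)F(z)F(w)=\zeta(w,z)F(w)F(z)$.

The full quantum loop algebra also contains currents $E_i(w)$ and series
$\psi_i^\pm(w)$ in $w^{\mp d_i}$. We need only the relations
\begin{equation}\label{double}
\begin{split}
\psi_i^\pm(w)F_j(z)&=\frac{\zeta(z,w)}{\zeta(w,z)}\,F_j(z)\psi_i^\pm(w),\\
[E_i(w),F_j(z)]&=\delta_{ij}\,\delta(z^{d_i}/w^{d_i})
\bigl(\psi_i^+(w)-\psi_i^-(w)\bigr).
\end{split}
\end{equation}
Commute $E_j(w)$ through a word, move $\psi_j^\pm(w)$ to the left, and compare
with \eqref{word}. For any linear combination $y$ of words this gives
\begin{equation}\label{comm}
[E_j(w),y]=\psi_j^+(w)\,\partial_w^+y-\psi_j^-(w)\,\partial_w^-y .
\end{equation}
The coefficients of the series $\partial^\pm_wy$ are combinations of shorter
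words. As functions, $\partial_w^+y$ and $\partial_w^-y$ are the expansions of
$y(w,Z)/\zeta(Z,w)$ at $w=\infty$ and $w=0$.

\subsection{Examples}

Let $\mathfrak g$ be a simple Lie algebra, with short roots of square length
$2$. Let $\theta$ be a diagram automorphism of order $r\in\{1,2,3\}$ and
$\varpi=e^{2\pi\sqrt{-1}/r}$. Let $\Pi$ be a connected set of representatives
of the orbits of $\theta$ on the nodes. Put $d_i=r$ if $\theta$ fixes $i$, and
$d_i=1$ otherwise. The structure functions of the corresponding quantum affine
algebra \cite{D} are
\begin{equation}\label{affine}
\zeta_{ij}(z,w)=\prod_{s=0}^{r-1}
\frac{q^{b_s/2}z-q^{-b_s/2}\varpi^sw}{z-\varpi^sw},\qquad
b_s=(\alpha_i,\theta^s\alpha_j).
\end{equation}
In this example $q$ is an indeterminate and $\KK=\CC(q^{1/2})$. The currents of
\cite{KP} are obtained for $\mathfrak g=\mathfrak{sl}_N$, $r=1$ by rescaling
the arguments.

Formula \eqref{affine} with $r=1$ makes sense for any symmetrizable Kac--Moody
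algebra. The structure functions of the quantum toroidal algebras of
$\mathfrak{gl}_N$, $N\ge1$, with their second parameter, also satisfy (Z1) and
(Z2). In these cases we follow \cite{N2} and take $U_f$ as the definition of
the half of the quantum loop algebra.

\section{Weight functions}

\subsection{Subalgebras and projections}

Fix a \emph{slope} $\mu\in\mathbb R^\Pi$ and put
$\mu(A)=\sum_{z\in A}\mu_{\iota(z)}$. The \emph{shifted degree} of a
homogeneous function $x(Z)$ is $\deg x-\mu(Z)$. Let $U_f^+$ and $U_f^-$ be
spanned by the elements $x(Z)\in U_f$ such that, for every nonempty
$A\subset Z$,
\begin{equation}\label{slope}
\begin{aligned}
U_f^+:&\quad x(\xi A,Z\setminus A)=o(\xi^{\mu(A)})&&\text{as }\xi\to0,\\
U_f^-:&\quad x(\xi A,Z\setminus A)=O(\xi^{\mu(A)})&&\text{as }\xi\to\infty.
\end{aligned}
\end{equation}
The symbols $o$ and $O$ refer to the exponents of the Laurent expansion in
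$\xi$. By (Z1) these are graded subalgebras. Nonconstant homogeneous elements
have shifted degree $>0$ in $U_f^+$ and $\le0$ in $U_f^-$.

\begin{proposition}\label{fact}
The multiplication map $U_f^-\otimes U_f^+\to U_f$ is bijective.
\end{proposition}

\begin{proof}[Proof of injectivity]
Let $\sum_ay_ax_a=0$ be a relation in the variables $Z$, with homogeneous
linearly independent $x_a\in U_f^+$ and nonzero $y_a\in U_f^-$. Let $e$ be the
largest shifted degree of the $x_a$. Among the $x_a$ of shifted degree $e$
choose one with the fewest variables, and a subset $B\subset Z$ of the same
content. Multiply $B$ by $\xi\to\infty$. By \eqref{slope} and homogeneity, a
term $y_a(A')x_a(B')\zeta(B',A')$ is $o(\xi^{e+\mu(B)})$ unless $x_a$ has
shifted degree $e$ and $B'\subset B$. In that case $B'=B$ by minimality. The
leading coefficient is therefore a nontrivial relation
$\sum y_a(Z\setminus B)x_a(B)=0$, which is impossible.
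\end{proof}

Surjectivity will follow from the computation in Section~4. Let $\varepsilon$
be the constant term of an element of $U_f$. For $y\in U_f^-$ and $x\in U_f^+$
set $P^+(yx)=\varepsilon(y)x$ and $P^-(yx)=y\,\varepsilon(x)$. As in
\cite{EKhP,KP}, the \emph{universal weight function} is
\begin{equation}\label{uwf}
\mathcal W(t_1,\dots,t_n)=P^+\bigl(F(t_1)\cdots F(t_n)\bigr).
\end{equation}
In \cite{KP} the variables are listed in the opposite order.

\begin{proposition}\label{borel}
For the functions \eqref{affine}, $U_f$ is the subalgebra of the quantum affine
algebra generated by the $F_i[m]$. For $\mu=0$ one has
$U_f^\pm=U_f\cap U_q(\fb^\pm)$, where $U_q(\fb^\pm)$ are the standard Borel
subalgebras.
\end{proposition}

So in the affine case \eqref{uwf} is the usual object. For the shuffle
realization see \cite{NT}, and for twisted types compare \cite{NW}. The
Appendix contains a proof for all types.

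\subsection{Cartan currents and screening operators}

Let $\mu=0$. Fix $q_i\in\KK^*$ with $q_i^2\ne1$. For the functions
\eqref{affine} we take $q_i=q^{d_i(\alpha_i,\alpha_i)/2}$. Put
\[
\phi_i(u,Z)=\prod_{z\in Z,\ \iota(z)=i}
\frac{q_iu^{d_i}-q_i^{-1}z^{d_i}}{u^{d_i}-z^{d_i}} .
\]
Adjoin to $U_f$ the coefficients of commuting invertible series $k_i(u)$ in
$u^{-d_i}$, subject to
\[
k_i(u)\,x(Z)\,k_i(u)^{-1}=\phi_i(u,Z)\,x(Z).
\]
These coefficients normalize $U_f^+$, and together with it generate an algebra
$U_F^+$. Extend $P^+$ by $P^+(xh)=P^+(x)h$ for Cartan elements $h$. The kernel
of $P^+$ is a right ideal, and $P^+(gx)=P^+(g)x$ for $x\in U_F^+$.

For $x(Z)\in U_f^+$ let $\kappa=\lim_{w\to0}\zeta(w,Z)/\zeta(Z,w)$, where
$\iota(w)=j$. Define the screening operators
\begin{equation}\label{screen}
\begin{split}
S_jx&=xF_j[0]-\kappa F_j[0]x,\\
S_j\bigl(xk_i(u)\bigr)&=xk_i(u)F_j[0]-q_i^{\delta_{ij}}\kappa F_j[0]xk_i(u).
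\end{split}
\end{equation}
By \eqref{shuffle}, the first expression is a sum of terms
$x(Z)\bigl(\zeta(w,Z)-\kappa\zeta(Z,w)\bigr)$. Each term tends to zero when any
nonempty set of variables does, so $S_jx\in U_f^+$. The second expression is
$q_i^{\delta_{ij}}(S_jx)k_i(u)$ plus terms $xF_j[m]k_i(u)$ with $m>0$, so it
lies in $U_F^+$. In both cases $S_jg=P^+(gF_j[0])$.

\section{A computation of the universal weight function}

\subsection{Basic notations}

In this section $\mu$ is arbitrary. Let $T=\{t_1,\dots,t_n\}$ be an ordered set
of variables of types $i_1,\dots,i_n$. For $\sigma\in S_n$ write
$t_\sigma=(t_{\sigma(1)},\dots,t_{\sigma(n)})$. Put $\chi_p=1$ if $0<p<n$ and
$\sigma(p)>\sigma(p+1)$, and $\chi_p=0$ for the other $p\in\{0,\dots,n\}$. For
$m\in\ZZ^n$ put
\[
s_p=\sum_{a\le p}\bigl(m_{\sigma(a)}-\mu_{i_{\sigma(a)}}\bigr),\qquad s_0=0 .
\]
With $[\,\cdot\,]$ equal to $1$ for a true statement and $0$ for a false one,
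define
\[
\epsilon^+_\sigma(m)=\prod_{p=1}^{n}\bigl([s_p>0]-\chi_p\bigr),\qquad
\epsilon^-_\sigma(m)=\prod_{p=0}^{n-1}\bigl([s_p\ge s_n]-\chi_p\bigr).
\]
These numbers are $0$ or $\pm1$. Set $W^\pm(\emptyset)=1$ and
\begin{equation}\label{W}
W^\pm(T)=\sum_{\sigma\in S_n}\zz{t_\sigma}\sum_{m\in\ZZ^n}
\epsilon^\pm_\sigma(m)\,
F_{i_{\sigma(1)}}[m_{\sigma(1)}]\cdots F_{i_{\sigma(n)}}[m_{\sigma(n)}]\,
t_1^{-m_1}\cdots t_n^{-m_n}.
\end{equation}
Every coefficient of $D(T)W^\pm(T)$ is a finite sum of words, so no completion
is needed.

\begin{theorem}\label{th1}
For any structure functions satisfying {\rm(Z1)} and {\rm(Z2)}, and any slope,
\[
P^\pm\bigl(\zz{t}\,F(t_1)\cdots F(t_n)\bigr)=W^\pm(T).
\]
Each homogeneous component of $W^+(T)$ is a Laurent polynomial divided by
$D(T)$. The universal weight function is the expansion of $W^+(T)/\zz t$ in the
region $|t_1|\gg\dots\gg|t_n|$.
\end{theorem}

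\subsection{The ordering identity}

For families $G(T)$, $H(T)$ define the associative convolution
\[
(G*H)(T)=\sum_{T=A\sqcup B}\zeta(A,B)\,G(A)H(B),
\]
where the subsets carry the induced order.

\begin{lemma}\label{order}
$(W^-*W^+)(T)=\zz t\,F(t_1)\cdots F(t_n)$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and $m$, and consider the corresponding term of the form
\eqref{W}. It arises in $W^-*W^+$ by cutting the sequence $t_\sigma$ after its
$k$-th entry, $0\le k\le n$. Order the set $\{0,\dots,n\}$ by declaring
$p\succ k$ if $s_p>s_k$, or if $s_p=s_k$ and $p<k$. The coefficient of the term
is
\[
\sum_{k=0}^n\ \prod_{p\ne k}\bigl([p\succ k]-\chi_p\bigr).
\]
Let $C=\{p:\chi_p=1\}$. The $k$-th product vanishes unless
$C\setminus\{k\}=\{p:p\prec k\}$, and then it equals
$(-1)^{|C\setminus\{k\}|}$. So a nonzero product requires $C$ to be an initial
segment, and $k$ to be the last element of $C$ or the first element outside it.
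The latter exists because $0\notin C$. If $C\ne\emptyset$, the two
contributions cancel. If $C=\emptyset$, that is, if $\sigma$ is the identity,
the sum is $1$.
\end{proof}

\subsection{Analytical properties}

For variables $y_1,\dots,y_n$ with types put $y_0=y_{n+1}=1$ and
\begin{equation}\label{K}
\cK^+(y)=\prod_{p=1}^{n}\frac{(y_p/y_{p+1})^{M_p}}{1-y_p/y_{p+1}},\qquad
\cK^-(y)=\prod_{p=0}^{n-1}\frac{(y_p/y_{p+1})^{-N_p}}{1-y_p/y_{p+1}},
\end{equation}
where $M_p=\lfloor\mu(y_1,\dots,y_p)\rfloor+1$ and
$N_p=\lfloor\mu(y_{p+1},\dots,y_n)\rfloor$. Take the partial sums of $m$ as
summation variables. One finds that $\sum_m\epsilon_\sigma^\pm(m)y^m$ is the
expansion of $\cK^\pm(y_\sigma)$ in a region which \emph{does not depend on
$\sigma$}:
\begin{equation}\label{region}
|y_1|\ll\dots\ll|y_n|\ll1\quad\text{for }+,\qquad
1\ll|y_1|\ll\dots\ll|y_n|\quad\text{for }-.
\end{equation}
Indeed, a descent of $\sigma$ reverses the direction in which one geometric
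series is expanded.

\begin{lemma}\label{anal}
\begin{itemize}
\item[(i)] The coefficients of $D(T)W^\pm(T)$ belong to $U_f^\pm$, and its
homogeneous components are Laurent polynomials in $T$.
\item[(ii)] If $\mu=0$, then $D(T)W^-(T)$ is a power series in $T$, and
$D(T)W^+(T)$ has smaller degree in each $t_a$ than $D(T)$.
\item[(iii)] If $\mu=0$, then $W^+(T)=\sum_aR_a(T)x_a$, where the $x_a$ run
over a homogeneous basis of the part of $U_f^+$ with the content of $T$. Each
$R_a$ is a combination of functions $\Sym(t^m\zz t)$, and tends to zero when a
nonempty subset of $T$ tends to infinity.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z=\{z_1,\dots,z_n\}$ have the same types as $T$, and let $y_a=z_a/t_a$. By
\eqref{word}, $W^\pm(T)$, as a function of $Z$, is obtained by expanding
\begin{equation}\label{G}
G^\pm(T,Z)=\sum_{\sigma\in S_n}\zz{t_\sigma}\,\zop{z_\sigma}\,\cK^\pm(y_\sigma)
\end{equation}
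in the region \eqref{region} and applying $\Sym$ in $Z$.

The function $G^\pm$ has no pole at $y_a=y_b$. Such a pole occurs only in the
terms where $a$ and $b$ are neighbours in $\sigma$, and it is simple. Pair the
terms which differ by the exchange of $a$ and $b$. The kernels in a pair have
opposite residues. The other factors differ only by
$\zeta(t_a,t_b)\zeta(z_b,z_a)$ against $\zeta(t_b,t_a)\zeta(z_a,z_b)$, and
these agree when $z_a/z_b=t_a/t_b$. Hence
\begin{equation}\label{Q}
D(T)G^\pm=Q^\pm\Big/\prod_a(1-y_a^{\pm1}),
\end{equation}
where $D(Z)Q^\pm$ is a Laurent polynomial in $T$ and $Z$.

Next we estimate the kernels. If $M-1\le\nu\le M$, then $x^M/(1-x)$ is
$O(x^\nu)$ both at $0$ and at $\infty$. It is $o(x^\nu)$ at $0$ if $\nu<M$.
Apply this to the $p$-th factor of $\cK^+$ with $\nu=\mu(y_1,\dots,y_p)$, and
to that of $\cK^-$ with $\nu=-\mu(y_{p+1},\dots,y_n)$. If a nonempty set $A$ of
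the variables $y_a$ is multiplied by $\xi$, both kernels are therefore
$O(\xi^{\mu(A)})$ as $\xi\to0$ and as $\xi\to\infty$. Moreover
$\cK^+=o(\xi^{\mu(A)})$ as $\xi\to0$, because of the factor belonging to the
last element of $A$. By (Z1) the same estimates hold for $G^\pm$, whether we
scale the $z_a$ or the $t_a^{-1}$.

So the coefficients of $Q^\pm$, as a Laurent polynomial in $T$, satisfy the
respective condition \eqref{slope}. The expansion of the denominator in
\eqref{Q} multiplies them by nonnegative powers of the $z_a^{\pm1}$, which
preserves that condition. This proves (i). Scaling a single $t_a$ gives (ii),
and scaling a subset of $T$ gives the decay in (iii).

Finally, $G^+$ is invariant under simultaneous permutations of $T$ and $Z$
preserving types, and under multiplication of $t_a$ and $z_a$ by the same
$d_{i_a}$-th root of unity. Thus $\Sym$ in $Z$ may be replaced by $\Sym$ in
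$T$. Each coefficient of the expansion of $D(Z)G^+$ in $Z$ is a finite
combination of functions $t^m\zz{t_\sigma}$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fact} and Theorem~\ref{th1}]
Let $J$ be the right ideal generated by the nonconstant homogeneous elements of
shifted degree $\le0$. Let $J'$ be the left ideal generated by those of shifted
degree $>0$. By Lemmas~\ref{order} and~\ref{anal},
\[
\zz t\,F(t_1)\cdots F(t_n)\equiv W^+\bmod J,\qquad
\zz t\,F(t_1)\cdots F(t_n)\equiv W^-\bmod J'.
\]
In a word outside $J$ all initial subwords have positive shifted degree.
Therefore, modulo $J$, each homogeneous component of $F(t_1)\cdots F(t_n)$ is a
monomial times a power series in the ratios $t_{p+1}/t_p$. We may thus divide
the first congruence by $D(T)\zz t$, and obtain $U_f=J+U_f^+$. Final subwords
give in the same way $U_f=U_f^-+J'$.

Let $I$ be the right ideal generated by $U_f^-\cap\ker\varepsilon$. We show by
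induction on the number of variables that every nonconstant homogeneous $x$ of
shifted degree $\le0$ lies in $I$. Modulo $U_f^-\cap\ker\varepsilon$, it is a
sum of homogeneous products $x'x''$ with $x''$ of positive shifted degree. Then
$x'$ has negative shifted degree and fewer variables, so $x'\in I$. Hence $J=I$
and $U_f=U_f^++I$. One more induction on the number of variables gives
$U_f=U_f^-U_f^+$.

This proves Proposition~\ref{fact}, and shows that $\ker P^+=J$. Likewise
$\ker P^-=J'$. The two congruences and the division just made now give the
theorem.
\end{proof}

Suppose that $b$ is a vector on which the words act from the right, and that
\begin{equation}\label{paths}
b\,F_{j_1}[m_1]\cdots F_{j_n}[m_n]=\sum_\pi c_1(\pi)^{m_1}\cdots
c_n(\pi)^{m_n}\,b_\pi\qquad\text{for all }m\in\ZZ^n .
\end{equation}
Here $\pi$ runs over a finite set depending on $(j_1,\dots,j_n)$, whose
elements we call \emph{paths}, and the sequences $c(\pi)$ are distinct.
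Substitution in \eqref{W} gives the following.

\begin{corollary}\label{module}
Under the assumption \eqref{paths}, $bW^\pm(T)$ is the expansion of
\[
\sum_x\zz x\sum_\pi\cK^\pm\bigl(c_1(\pi)/x_1,\dots,c_n(\pi)/x_n\bigr)\,b_\pi .
\]
The sum is over all orderings $x$ of $T$ and all paths for the sequence of
types of $x$.
\end{corollary}

The same holds for left modules. The vector $b$ need not be singular.

\section{Weight function and $L$-operators}

From now on $\mu=0$.

\subsection{Recurrence relation}

Put $\sY_i(u;T)=P^+\bigl(k_i(u)W^-(T)\bigr)$. Multiply Lemma~\ref{order} by
$k_i(u)$ on the left and apply $P^+$. We obtain
\begin{equation}\label{star}
\phi_i(u,T)\,W^+(T)\,k_i(u)=\sum_{T=A\sqcup B}\zeta(A,B)\,\sY_i(u;A)\,W^+(B).
\end{equation}
Let $\Delta_i(u,T)=D(T)\prod_{t\in T,\,\iota(t)=i}(1-t^{d_i}/u^{d_i})$.

\begin{lemma}\label{Y}
We have
\begin{equation}\label{Yexp}
\sY_i(u;T)=\sum(-1)^l\phi_i(u,T\setminus B_{l+1})
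\prod_{p<p'}\zeta(B_p,B_{p'})\;
W^-(B_1)\cdots W^-(B_l)\,k_i(u)\,W^-(B_{l+1}),
\end{equation}
summed over $l\ge0$ and $T=B_1\sqcup\dots\sqcup B_{l+1}$ with $B_1,\dots,B_l$
nonempty. The product $\Delta_i(u,T)\sY_i(u;T)$ is a polynomial in $T$, of
smaller degree in each variable than $\Delta_i(u,T)$. Each of its coefficients
is a finite combination of currents $u^{-m}y\,k_i(u)\,y'$ with $y,y'$ words.
\end{lemma}

\begin{proof}
Write $k=k_i(u)$ and $\phi=\phi_i(u,\cdot)$. By Lemma~\ref{order} and
\eqref{star},
\[
(kW^-)*W^+=\phi\,(W^-*W^+)\,k=(\phi W^-)*(\phi W^+k)=(\phi W^-)*\sY_i*W^+ .
\]
A family which equals $1$ on the empty set is invertible for the convolution.
Hence $\sY_i=(\phi W^-)^{-1}*(kW^-)$, and this is \eqref{Yexp}. By
Lemma~\ref{anal}(ii), $\Delta_i\sY_i$ is a power series in $T$ with
coefficients of the stated form.

Now multiply \eqref{star} by $\Delta_i(u,T)$. The term with $A=T$ is
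$\Delta_i\sY_i$. All the other terms, and the left hand side, satisfy the
degree bound, by Lemma~\ref{anal}(ii) and induction on $|T|$.
\end{proof}

Let $A$ be a nonempty ordered set whose first variable $t$ has type $i$. Define
\begin{equation}\label{X}
\sX(A)=\frac{d_i}{q_i-q_i^{-1}}\,\Bigl[(1-t/u)\,\sY_i(u;A)\Bigr]_{u=t}.
\end{equation}
By Lemma~\ref{Y} this is a finite sum of currents in the single variable $t$,
with rational coefficients, and it is given explicitly by \eqref{W} and
\eqref{Yexp}. For example, $\sX(\{t\})=F_i^+(t)k_i(t)$, where
$F_i^+(t)=\sum_{m>0}F_i[m]t^{-m}$.

\begin{theorem}\label{th2}
For any structure functions satisfying {\rm(Z1)} and {\rm(Z2)},
\begin{equation}\label{main}
W^+(T)=\sum_{T=A_1\sqcup\dots\sqcup A_l}\ \prod_{p=1}^l
\frac{\zeta(A_p,T_{p+1})}{\phi(u_p,T_p\setminus u_p)}\;
\sX(A_1)\cdots\sX(A_l)\prod_{p=1}^lk(u_p)^{-1}.
\end{equation}
The sum is over the set partitions of $T$. The blocks are numbered so that
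their first variables $u_1,\dots,u_l$ follow the order of $T$, and
$T_p=A_p\cup\dots\cup A_l$. The series $\phi$ and $k$ have the type of $u_p$.
\end{theorem}

\begin{proof}
Let $t$ be the first variable of $T$ and $i$ its type. After multiplication by
$\Delta_i(u,T)$, all terms of \eqref{star} have degrees bounded above in $u$
and in $t$, so we may set $u=t$. The terms with $t\in B$ disappear, and we get
\[
\phi_i(t,T\setminus t)\,W^+(T)\,k_i(t)=
\sum_{T=A\sqcup B,\ t\in A}\zeta(A,B)\,\sX(A)\,W^+(B).
\]
Iteration gives \eqref{main}.
\end{proof}

\subsection{Gauss coordinates}

Let $V_i$ be a space with a right action of the currents satisfying
\eqref{double}, and let $v\in V_i$ be a nonzero vector such that
\[
vE_j(w)=0,\qquad v\,\psi_j^\pm(w)=\phi_i(1,w)\,v\qquad(\iota(w)=j\in\Pi).
\]
For a quantum affine algebra one takes the dual of a fundamental module. To the
word $E_{j_1}[m_1]\cdots E_{j_n}[m_n]$ we attach the function
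$\Sym(w^m\zz w)$. In this way we represent each $R_a$ of Lemma~\ref{anal}(iii)
by a combination of words in the $E_j[m]$.

Let $b$ be a combination of vectors $vy$, where the words $y$ have a given
content. For the $R_a$ of that content, $bR_a=\ell_a(b)v$ with
$\ell_a(b)\in\KK$. Set
\begin{equation}\label{L}
\sL_i(b;u)=\sum_a\ell_a(b)\,u^{-\deg x_a}\,x_a\,k_i(u).
\end{equation}
The proof below shows that $\sum_aR_a\otimes x_a$ is the canonical tensor of
the pairing between the $R_a$ and $U_f^+$. In the affine case this tensor gives
the triangular factor of the $L$-operator, cf.\ \cite{EKhP}. We therefore call
$\sL_i(b;u)k_i(u)^{-1}$ a Gauss coordinate.

\begin{proposition}\label{row}
Let $y$ be a homogeneous combination of words which represents an element of
$U_f^-$. Then $P^+(k_i(u)y)=u^{\deg y}\,\sL_i(vy;u)$.
\end{proposition}

\begin{proof}
For $R=E_{j_1}[m_1]\cdots E_{j_n}[m_n]$ and $x\in U_f$ of the same content, let
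$\langle R,x\rangle^\pm$ be the constant term of $w^mx(w)/\zop w$. We expand in
$|w_1|\gg\dots\gg|w_n|$ for the sign $+$, and in $|w_1|\ll\dots\ll|w_n|$ for
the sign $-$.

Suppose that $x$ is a word with modes $m'$. By \eqref{word} the pairing is then
a sum over the matchings of the letters of the two words. A pair of variables
contributes $1$ if it has the same order in both words, and
$\zeta(w_p,w_{p'})/\zeta(w_{p'},w_p)$, $p<p'$, otherwise. The same sum is the
constant term of $z^{m'}R(z)/\zz z$, expanded in $|z_1|\ll\dots\ll|z_n|$ for
$+$ and in $|z_1|\gg\dots\gg|z_n|$ for $-$. So both pairings depend only on the
functions $R$ and $x$. Theorem~\ref{th1} now says that
\begin{equation}\label{can}
P^+(x)=\sum_a\langle R_a,x\rangle^-\,x_a .
\end{equation}

Repeated use of \eqref{comm} gives
\[
v\,y\,E(w_1)\cdots E(w_n)=\sum_{\{w_1,\dots,w_n\}=A\sqcup B}(-1)^{|A|}\,
\frac{\phi_i(1,A\cup B)\,y(w)}{\zop w}\;v,
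\]
where the fraction is expanded successively in $w_1,w_2,\dots$, at $\infty$ for
the variables of $A$ and at $0$ for those of $B$. Extract the coefficient which
corresponds to $R$, and collect the subsets $A$ of equal content:
\begin{equation}\label{wick}
vyR=\sum(-1)^{|A|}\bigl(\langle\ ,\ \rangle^+\otimes\langle\ ,\ \rangle^-\bigr)
\Bigl(\frac{R(A,B)}{\zeta(A,B)},\
\frac{\phi_i(1,A\cup B)\,y(A,B)}{\zeta(B,A)}\Bigr)\,v .
\end{equation}
The sum is over the possible contents of $A$. Both arguments are expanded for
$|A|\gg1\gg|B|$, so that their terms are tensor products of words in $A$ and in
$B$. To check \eqref{wick}, take $a\in A$ and $b\in B$. In the summand of
$R(A,B)/\zeta(A,B)$ this pair contributes $1$ if $a$ precedes $b$ in the word
$R$, and $\zeta(b,a)/\zeta(a,b)$ otherwise. After division by $\zeta(b,a)$ this
is the required factor of $1/\zop w$.

By linearity \eqref{wick} holds for $R=R_a$. Let $A\neq\emptyset$. The first
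argument then has only terms of negative degree in $A$, by
Lemma~\ref{anal}(iii). The second has only terms of degree $\le0$ in $A$,
because $y\in U_f^-$ and $\phi_i$ is regular at infinity. The pairing
$\langle\ ,\ \rangle^+$ requires total degree zero, so this summand vanishes.
Thus $\ell_a(vy)=\langle R_a,\phi_i(1,\cdot)y\rangle^-$. It remains to apply
\eqref{can} to $k_i(u)yk_i(u)^{-1}=\phi_i(u,\cdot)y$ and to use homogeneity.
\end{proof}

\begin{theorem}\label{th3}
Let the first variable $t$ of $A$ have type $i$, and let $n=|A|$. Suppose that
$v\in V_i$ satisfies \eqref{paths}. Then the factor $\sX(A)$ in \eqref{main}
equals
\begin{equation}\label{Xpath}
\sX(A)=\frac{d_i}{q_i-q_i^{-1}}\sum_{x,\pi}\zz x\,
\prod_{p=1}^{n-1}\Bigl(1-\frac{c_p(\pi)\,x_{p+1}}{c_{p+1}(\pi)\,x_p}\Bigr)^{-1}
\sL_i(b_\pi;t).
\end{equation}
The sum is over the orderings $x$ of $A$ with $x_1=t$, and over the paths $\pi$
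for the types of $x$ with $c_1(\pi)=1$. It is enough that $V_i$ be a module for
the types which occur in $A$.
\end{theorem}

\begin{proof}
By Proposition~\ref{row},
$\sY_i(u;A)=\sL_i\bigl(vW^-(A/u);u\bigr)$. By Corollary~\ref{module} this is
\[
\sum_{x,\pi}\zz x\,\Bigl(1-\frac{x_1}{c_1(\pi)u}\Bigr)^{-1}
\prod_{p=1}^{n-1}\Bigl(1-\frac{c_p(\pi)\,x_{p+1}}{c_{p+1}(\pi)\,x_p}\Bigr)^{-1}
\sL_i(b_\pi;u).
\]
Among the rational factors only the one containing $u$ can have a pole at
$u=t$. It has one exactly when $x_1=t$ and $c_1(\pi)=1$. Now use \eqref{X}.
\end{proof}

For a quantum affine algebra, \eqref{paths} holds whenever the $\psi_j^\pm$
have simple joint spectrum on $V_i$. Indeed, by \eqref{double} a mode $h$ of
$\log\psi_j^+$ satisfies $[h,F_j[m]]=\mathrm{const}\cdot F_j[m+d_j]$ with a
nonzero constant. So each matrix element of $F_j[m]$ in the eigenbasis is a
geometric progression on $d_j\ZZ$. Averaging over roots of unity writes it as a
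sum of progressions on $\ZZ$.

If we order $T$ by types, then $V_i$ is needed only for the subdiagram formed
by $i$ and the later nodes. The known $q$-characters \cite{FR,H} show that the
fundamental modules of the following dimensions have simple spectrum: the
vector representations of all nonexceptional types, $7$ for $G_2^{(1)}$, $8$
for $D_4^{(3)}$, $26$ for $F_4^{(1)}$, $27$ for $E_6^{(1)}$ and $E_6^{(2)}$,
and $56$ for $E_7^{(1)}$. Removing the corresponding nodes one at a time, we
see that Theorem~\ref{th3} applies to every affine type except $E_8^{(1)}$. For
quantum toroidal $\mathfrak{gl}_N$ one takes Fock modules \cite{FJMM}, and the
paths are standard Young tableaux. In the remaining cases one still has
\eqref{main} with \eqref{Yexp}.

\subsection{The classical series}

Let $\Pi=\{1,\dots,n\}$, numbered from the node of the vector representation,
and order $T$ by increasing types. We call a sequence of variables
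$x=(x_1,\dots,x_l)$ a \emph{chain} if its types $j_1,\dots,j_l$ form an initial
part of one of the following sequences, with $a=j_1$:
\[
\begin{array}{ll}
A_n^{(1)}:&a,\dots,n;\\[2pt]
C_n^{(1)},\ A_{2n-1}^{(2)}:&a,\dots,n-1,n,n-1,\dots,a;\\[2pt]
B_n^{(1)},\ A_{2n}^{(2)}:&a,\dots,n,n,\dots,a;\\[2pt]
D_n^{(1)}:&a,\dots,n-2,n-1,n,n-2,\dots,a,\ \text{ or the same with }
n-1,n\text{ exchanged}.
\end{array}
\]
For $B_n^{(1)}$ with $a=n$, and for $D_n^{(1)}$ with $a\ge n-1$, only $l=1$ is
allowed. The weight $\omega(x)$ of a chain is the product over $p<l$ of the
factors
\[
\frac1{1-q^{-(\alpha_{j_p},\alpha_{j_{p+1}})}x_{p+1}/x_p}
\quad\text{(untwisted types)},\qquad
\frac1{1-q\,x_{p+1}/x_p}\quad\text{(twisted types)},
\]
with two exceptions. For $A_{2n}^{(2)}$, the factor with $j_p=j_{p+1}=n$ is
$(1+qx_{p+1}/x_p)^{-1}$. For $A_{2n-1}^{(2)}$, each factor involving a variable
of type $n$ is $(1-q^2x_{p+1}^2/x_p^2)^{-1}$, and if $j_p=n$ with $1<p<l$ there
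is an additional factor $1-q^2x_{p+1}/x_{p-1}$.

\begin{corollary}\label{classical}
For these six series, \eqref{main} holds with
\[
\sX(A)=\sum_x\zz x\,\omega(x)\;
S_{j_l}\cdots S_{j_2}\bigl(F_{j_1}^+(x_1)\,k_{j_1}(x_1)\bigr).
\]
The sum is over the orderings $x$ of $A$ which are chains and begin with the
first variable of $A$.
\end{corollary}

\begin{proof}
Take for $V_a$ the vector representation of the subalgebra with types $\ge a$.
In the cases where only $l=1$ is allowed, take its two-dimensional
representation. The vector $vF_{j_1}[m_1]\cdots F_{j_l}[m_l]$ vanishes unless
the types are those of a chain. For a chain, and $m_p\in d_{j_p}\ZZ$, it equals
$c_1^{m_1}\cdots c_l^{m_l}\,vF_{j_1}[0]\cdots F_{j_l}[0]$. By \eqref{double},
the number $c_{p+1}$ is the new pole of the eigenvalue
$\phi_a(1,w)\prod_{p'\le p}\zeta(w,c_{p'})/\zeta(c_{p'},w)$ of
$\psi^\pm_{j_{p+1}}(w)$.

This gives $c_1=1$, and $c_{p+1}/c_p=q^{(\alpha_{j_p},\alpha_{j_{p+1}})}$ in
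the untwisted types. In the twisted types it gives $c_p=q^{1-p}$ up to and
including the first occurrence of $n$, and $c_p=-q^{1-p}$ afterwards. For
$A_{2n-1}^{(2)}$ we have $d_n=2$, so a chain containing the type $n$ has two
paths, with weights $1/2$ and opposite signs of the corresponding $c_p$. They
are combined by
\[
\frac12\sum_\pm\frac1{(1\mp\alpha)(1\pm\beta)}
=\frac{1-\alpha\beta}{(1-\alpha^2)(1-\beta^2)} .
\]
If $a=n$, only one of the two has $c_1=1$, and its weight cancels the factor
$d_n$ in \eqref{Xpath}. Finally, by Proposition~\ref{row} and \eqref{screen},
\[
\sL_a\bigl(vF_{j_1}[0]\cdots F_{j_l}[0];u\bigr)
=(q_a-q_a^{-1})\,S_{j_l}\cdots S_{j_2}\bigl(F_a^+(u)k_a(u)\bigr).\qedhere
\]
\end{proof}

For $U_q(\widehat{\mathfrak{gl}}_N)$ take the types in decreasing order and the
Cartan currents $k^+_{i+1}(u)$ of \cite{KP}. By \cite[Sections 4 and 5]{KP} the
screened currents are then multiples of
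$\mathrm F^+_{i+1,a}(u)k^+_{i+1}(u)$. These are the factors which appear in the
formula of that paper, and which are replaced there by the entries
$\mathrm L^+_{a,i+1}(u)$ on a weight singular vector.

\appendix
\section{Borel subalgebras of quantum affine algebras}

Here we prove Proposition~\ref{borel}. Let $\bU$ be the quantum affine algebra
with zero central charge, and let $\bU_f$ be generated by the $F_i[m]$. Let
$\mathbf N$ be generated by the Chevalley generators $e_0,\dots,e_n$, and let
$\cA$ be the local ring of $\CC[q^{1/2}]$ at $q^{1/2}=1$. Write
$L\fn_\pm=\fn_\pm[t,t^{-1}]^\theta$ for the twisted loop algebras. We use the
following facts from \cite{B,Da1,Da2}.
\begin{itemize}
\item[(a)] After a rescaling of the $E_i$, the relations \eqref{double} hold.
Multiplication $\bU_h\otimes\bU_f\otimes\bU_e\to\bU$ is bijective, where
$\bU_h$ and $\bU_e$ are generated by the modes of the $\psi_i^\pm$ and of the
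$E_i$. The modes of the $\psi_i^\pm$ are linearly independent.
\item[(b)] $F_i[0]$ is the Chevalley generator $f_i$, and
$F_i[m]\in U_q(\fb^-)$ for $m\le0$. For $m>0$ and $K_i=\psi_i^+[0]$, the
element $K_i^{-1}F_i[m]$ is a root vector in $\mathbf N$. It comes from a
reduced word of a dominant translation, so Lusztig's automorphisms $T_j$,
$j\ne0$, keep it in $\mathbf N$.
\item[(c)] The $\cA$-algebra $\bU_{f,\cA}$ generated by the $F_i[m]$ lies in a
free $\cA$-form of $\bU$, which specializes to the enveloping algebra of the
loop algebra. The specialization identifies $\bU_{f,\cA}/(q^{1/2}-1)$ with
$U(L\fn_-)$. The modes with $m\ge0$ generate $\fn_-[t]^\theta$, and those with
$m\le0$ generate $\fn_-[t^{-1}]^\theta$.
\end{itemize}

\emph{Step 1. An element $y\in\bU_f$ of nonzero content which commutes with all
$E_j[m]$ is zero.} Otherwise (c) gives a nonconstant element
$\bar y\in S(L\fn_-)$ which is invariant under $L\fn_+$. Let $f_a$ be a
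homogeneous basis of $L\fn_-$. For $e\in L\fn_+$ and $M\in r\ZZ$ we have
$\sum_a[et^M,f_a]\,\partial\bar y/\partial f_a=0$. For large $M$ the first
factors do not occur in $\bar y$, so
$\sum_a[e,f_a]\otimes\partial\bar y/\partial f_a=0$. Hence a nonzero element of
$L\fn_-$ commutes with $L\fn_+$. Evaluation at a generic $t$ shows that this is
impossible.

\emph{Step 2. $\bU_f=U_f$.} Let $y$ be a combination of words of a given
nonzero content. By Step~1, \eqref{comm} and (a), $y$ vanishes in $\bU_f$ if
and only if all $\partial^\pm_wy$ do. By induction on the length, this means
that the expansions of $y(w,Z)/\zeta(Z,w)$ vanish. That is, the function $y$ is
zero.

\emph{Step 3.} Let $B^+$ be the algebra generated by the iterated screenings of
the $F_i[m]$ with $m>0$. Let $B^-$ be generated by the $F_i[m]$ with $m\le0$.
Then $B^\pm\subset U_f^\pm$ by Section~3, and $B^-\subset U_q(\fb^-)$ by (b).
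We claim that $B^+\subset U_q(\fb^+)$.

For $e\in\mathbf N$ the commutator $[e,f_j]$ is a multiple of
$r_j(e)K_j-K_j^{-1}\,{}_jr(e)$, where $r_j$ and ${}_jr$ are the right and left
skew derivations \cite[3.1.6]{Lu}. Let
$\mathbf N'=\bigcap_{j\ne0}\ker{}_jr$. It is stable under every $r_j$, since
left and right derivations commute. By (b) and \cite[38.1.6]{Lu},
$F_i[m]\in K_i\mathbf N'$ for $m>0$. Now let $x=K_\beta e\in U_f^+$ have weight
$-\beta$, with $e\in\mathbf N'$. The constant $\kappa$ of \eqref{screen} is
given by $K_\beta f_j=\kappa f_jK_\beta$. Therefore
$S_jx=K_\beta[e,f_j]\in K_{\beta+\alpha_j}\mathbf N'$, and the claim follows by
induction.

\emph{Step 4. $B^\pm=U_f^\pm$.} Take $D(z,w)=(z^r-w^r)^2$. The series by which
we divided in the proof of Theorem~\ref{th1} is then invertible over $\cA$. So
each component of $P^+(\bU_{f,\cA})$, of given content and degree, lies in the
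$\cA$-span of finitely many coefficients of $D(T)W^+(T)$. It is thus finitely
generated.

By (c), the reduction of $P^+(\bU_{f,\cA})$ is a quotient of $U(L\fn_-)$. The
right ideal generated by $\fn_-[t^{-1}]^\theta$ maps to zero in it. By the PBW
theorem it is spanned by the image of $U((t\fn_-[t])^\theta)$. The Lie algebra
$(t\fn_-[t])^\theta$ is generated by the iterated brackets of positive modes
with zero modes, and these are the specializations of the generators of $B^+$.
Nakayama's lemma gives $U_f^+=B^+$. The same argument with $P^-$ gives
$U_f^-=B^-$.

Thus $U_f^\pm\subset U_q(\fb^\pm)$. For $x\in U_f$, the difference $x-P^+(x)$
lies in the right ideal of $\bU$ generated by $f_0,\dots,f_n$. By the standard
triangular decomposition this ideal meets $U_q(\fb^+)$ trivially. Hence
$x\in U_q(\fb^+)$ implies $x=P^+(x)\in U_f^+$. The argument for $U_q(\fb^-)$ is
symmetric. \hfill$\square$

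\end{document}
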